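# Tug-of-war in a wedge: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlassie and Smits proved that one player can end tug-of-war with noise in expected time $O(\varepsilon^{-2})$ in every planar wedge of aperture less than $\pi\big[1-\tfrac12\sqrt{2(p-1)/p}\,\big]$. We give a short, self-contained proof. The Lyapunov function is the Legendre transform of $\tfrac12\rho^2\cos\lambda\varphi$, and it is checked by inverting a $2\times2$ matrix. No differential equation is solved. In two separate complements, the same tools give their solution of $\Delta_pu=-1$ by quadrature and prove their conjecture that the angle is sharp.

## 1. Introduction

### The game

We consider the planar tug-of-war with noise of Peres and Sheffield [PS]. The noise measure $\mu$ is a compactly supported, mean-zero probability measure on $\mathbb R^2$, symmetric about the first axis and not concentrated on it. Let $Z=(Z_1,Z_2)$ have law $\mu$. Define $\beta>0$, conjugate exponents $p,q\in(1,\infty)$, and $\alpha$ by
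$$1+EZ_1^2=\beta/q,\qquad EZ_2^2=\beta/p,\qquad \alpha=1+\operatorname{ess\,sup}|Z|.$$
Write $v^\perp$ for the rotation of $v$ by $\pi/2$. A move $v$ displaces the position by $Y_v=(1+Z_1)v+Z_2v^\perp$. Since $EZ=0$ and $EZ_1Z_2=0$,
$$|Y_v|\le\alpha|v|,\qquad EY_v=v,\qquad E\,Y_vY_v^T=\frac\beta q\,vv^T+\frac\beta p\,v^\perp(v^\perp)^T. \tag{1}$$

The game in a domain $D$, with step $\varepsilon$, starts at $x_0\in D$. At each turn a fair coin selects player I or player II. If $\operatorname{dist}(x_k,\partial D)>\alpha\varepsilon$, that player chooses $|v|\le\varepsilon$, and $x_{k+1}=x_k+Y_v$ with fresh noise. Otherwise that player moves to a boundary point within distance $\alpha\varepsilon$ and the game ends. Let $\tau$ be the number of turns.

Where $\nabla u\ne0$, the game $p$-Laplacian is
$$\Delta_pu=\frac1p|\nabla u|^{2-p}\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\frac1q\,D^2u(e,e)+\frac1p\,D^2u(e^\perp,e^\perp),\qquad e=\frac{\nabla u}{|\nabla u|}.$$
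In polar coordinates let $W_\eta=\{r>0,\ |\theta|<\eta/2\}$, and put
$$\eta^*=\pi\Big[1-\frac12\sqrt{\frac{2(p-1)}p}\,\Big]=\pi-\frac{\pi}{\sqrt{2q}}.$$

### The main theorem

**Theorem 1.** *Let $0<\eta<\eta^*$. There is $C=C(\mu,\eta)$ such that, for every $\varepsilon>0$, player II has a strategy in $W_\eta$, depending only on the current position, for which*
$$\sup_{S_I}\ \varepsilon^2E_{x_0}[\tau]\le C(|x_0|+\varepsilon)^2\qquad\text{for all }x_0\in W_\eta .$$
*The supremum is over all strategies of player I.*

Taking the supremum over $0<\varepsilon<\varepsilon_0$, for any $\varepsilon_0$, gives the main theorem of DeBlassie and Smits [DS, Theorem 1.1].

### Previous work

The only earlier proof I know of is that of [DS]; references here are to the arXiv version. It first constructs an exact solution $r^2f(\theta)$ of $\Delta_pu=-1$ vanishing on the sides of the wedge. This takes nine lemmas on a nonlinear equation of Abel type, covering existence, monotonicity in a shooting parameter, the limiting equation and regularity. The angle $\eta^*$ comes from a residue calculation. The proof ends with a supermartingale argument using estimates from [PS]. DeBlassie and Smits also show that the critical angle for finite expected duration lies in $[\eta^*,\pi]$, and conjecture that it equals $\eta^*$.

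As they observe, $\eta^*$ is the aperture at which the positive homogeneous $p$-harmonic function of a wedge has degree two. These functions were found by Krol' and by Aronsson [A1], by integrating a nonlinear ordinary differential equation; see also [LS]. Tkachev [T] gives trigonometric parametrizations of such functions, closely related to the formula used below. We use none of these results.

### What is new

Theorem 1 needs only a strict supersolution, and we build one using the direction $\varphi$ of its gradient as the variable. In this variable the sign of $\Delta_pu$ is decided by the linear expression $g+g''/(2q)$, whose critical interval has length $\pi/\sqrt{2q}$. The wedge is the dual cone of the sector of gradients, so its critical aperture is $\pi-\pi/\sqrt{2q}$. Lemma 2 makes this precise and replaces all of the differential equation analysis in [DS].

The Legendre transform is classical [CH], and hodograph methods for planar $p$-harmonic functions appear in [A2, IM]. The gradient strategy and the one-turn estimate are due to Peres and Sheffield [PS]; Lemma 3 gives a short direct proof of that estimate. Translating the wedge away from the vertex is taken from [DS]. For Lyapunov functions for random walks in wedges, see [MMW].

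**Section 2 is the whole proof of Theorem 1.** It uses only calculus and conditional expectation. Sections 3 and 4 are independent complements: a short proof of [DS, Theorem 1.2], and a proof of the conjecture.

## 2. Proof of Theorem 1

For a smooth function $g(\varphi)$, put
$$M=\begin{pmatrix}g& g'/2\\ g'/2& g+g''/2\end{pmatrix},\qquad J=\det M .$$

**Lemma 2.** *Let $0<a<\pi/2$. Let $g$ be smooth near $[-a,a]$, positive on $(-a,a)$ and zero at $\pm a$, with $J<0$ on $[-a,a]$. Then there is a smooth function $u$, homogeneous of degree two, on a wedge slightly wider than $W_{\pi-2a}$, with $\{u>0\}=W_{\pi-2a}$, $\nabla u\neq0$, and*
$$\Delta_pu=\frac{g+g''/(2q)}{J}. \tag{2}$$
*The right side is evaluated at the polar angle $\varphi$ of $\nabla u$. On $W_{\pi-2a}$ this angle lies in $(-a,a)$.*

*Proof.* Let $e=(\cos\varphi,\sin\varphi)$ and $\gamma=g\,e+\frac12g'e^\perp$. In the frame $(e,e^\perp)$, the vectors $\gamma$ and $\gamma'$ are the columns of $M$. So $\gamma\ne0$, and its polar angle has derivative $J/|\gamma|^2<0$.

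On $(-a,a)$ this angle is $\varphi+\arctan\big(g'/(2g)\big)$. At the endpoints $J=-g'^2/4$, so $g'(-a)>0>g'(a)$. The angle therefore decreases from $\pi/2-a$ to $-(\pi/2-a)$. Hence $(\rho,\varphi)\mapsto\rho\gamma(\varphi)$ is a diffeomorphism of $(0,\infty)\times(-a,a)$ onto $W_{\pi-2a}$. It remains a diffeomorphism when the interval is slightly enlarged, and $g<0$ just outside $[-a,a]$.

Define
$$u(x)=\tfrac12\rho^2g(\varphi)\qquad\text{at }x=\rho\gamma(\varphi).$$
In the frame $(e,e^\perp)$ we have $dx=M\,(d\rho,\ \rho\,d\varphi)^T$. Thus
$$du=\rho g\,d\rho+\tfrac12\rho^2g'\,d\varphi=\rho e\cdot dx,$$
which says that $\nabla u=\rho e$. Then $d(\nabla u)=(d\rho,\ \rho\,d\varphi)^T=M^{-1}dx$, so $D^2u=M^{-1}$. The diagonal entries of $M^{-1}$ are $(g+g''/2)/J$ and $g/J$. Adding them with weights $1/q$ and $1/p$ gives (2). ∎

Now take $\varepsilon=1$. If the players would choose $v$ and $w$ at the position $x$, the expected change of a function $U$ in that turn is
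$$\mathcal DU(x;v,w)=\tfrac12EU(x+Y_v)+\tfrac12EU(x+Y_w)-U(x).$$

**Lemma 3.** *Let $U$ be $C^3$ near the closed disc $\overline B(x,\alpha)$. Suppose that $\|D^2U\|\le K$ and $\|D^3U\|\le K/R$ on the disc, and that $|\nabla U(x)|\ge R/K>0$. Let $e=\nabla U(x)/|\nabla U(x)|$. Then, for all $|v|\le1$,*
$$\mathcal DU(x;v,-e)\le\frac\beta2\Delta_pU(x)+\frac CR,\qquad C=C(\mu,K).$$

*Proof.* By Taylor's formula and (1),
$$EU(x+Y_v)-U(x)=|\nabla U(x)|\,e\cdot v+Q(v)+O(1/R),$$
where $Q(v)=\frac{\beta}{2q}D^2U(x)(v,v)+\frac\beta{2p}D^2U(x)(v^\perp,v^\perp)$. Note that $Q(\pm e)=\frac\beta2\Delta_pU(x)$.

Put $s=|v-e|$. Then $Q(v)\le Q(e)+\beta Ks$, and $1-e\cdot v\ge s^2/2$ because $|v|\le1$. Adding the expansions for $v$ and $-e$ gives
$$2\,\mathcal DU(x;v,-e)\le\beta\Delta_pU(x)+\Big(\beta Ks-\frac{Rs^2}{2K}\Big)+O(1/R).$$
The bracket is at most $\beta^2K^3/(2R)$. ∎

*Proof of Theorem 1.* Since $q>1$ and $\eta<\eta^*$, we can choose $\lambda$ with
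$$\sqrt2<\lambda<\sqrt{2q},\qquad \eta<\pi-\pi/\lambda .$$
Take $g=\cos\lambda\varphi$ and $a=\pi/(2\lambda)$. Then
$$J=-\Big(\frac{\lambda^2}2-1\Big)\cos^2\lambda\varphi-\frac{\lambda^2}4\sin^2\lambda\varphi<0,\qquad g+\frac{g''}{2q}=\Big(1-\frac{\lambda^2}{2q}\Big)g . \tag{3}$$
So the function of Lemma 2 satisfies $u>0$ and $\Delta_pu<0$ on $W_{\pi-\pi/\lambda}$, which contains $\overline{W_\eta}\setminus\{0\}$. By homogeneity and compactness, there is $K$ such that on $W_\eta$
$$0<u\le K|x|^2,\quad |\nabla u|\ge\frac{|x|}K,\quad \|D^2u\|\le K,\quad \|D^3u\|\le\frac K{|x|},\quad \Delta_pu\le-\frac1K .$$
With $C$ from Lemma 3, fix $R$ so large that $c:=\beta/(2K)-C/R>0$.

The change of variables $y_k=x_k/\varepsilon+(R,0)$ turns the game into the game with step $1$ in $D=W_\eta+(R,0)$. Since $\eta<\pi$, we have $D\subset W_\eta\cap\{|y|\ge R\}$. Let player II always choose $-\nabla u(y_k)/|\nabla u(y_k)|$.

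Let $T=\tau-1$ be the first $k$ with $\operatorname{dist}(y_k,\partial D)\le\alpha$. For $k<T$, the disc $\overline B(y_k,\alpha)$ lies in $D$. By Lemma 3, the conditional expected change of $u$ in the next turn is then at most $-c$, whatever player I does. Summing over the first $n$ turns,
$$0\le E\,u(y_{T\wedge n})\le u(y_0)-c\,E[T\wedge n].$$
Letting $n\to\infty$ gives $E_{x_0}[\tau]\le1+(K/c)(|x_0|/\varepsilon+R)^2$, which proves the theorem. ∎

## 3. First complement: the equation $\Delta_pu=-1$

The proof above does not need [DS, Theorem 1.2]. That result has independent interest, and Lemma 2 reduces it to a one-dimensional oscillator.

**Theorem 4** ([DS, Theorem 1.2]). *Let $1<p<\infty$ and $0<\eta<\eta^*$. There is a function $u=r^2f(\theta)$, continuous on $\overline{W_\eta}$ and smooth with $\nabla u\ne0$ on $\overline{W_\eta}\setminus\{0\}$, such that $u>0$ and $\Delta_pu=-1$ in $W_\eta$, and $u=0$ on $\partial W_\eta$.*

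*Proof.* Put $b=1/q\in(0,1)$. We need $g$ as in Lemma 2, with $a=(\pi-\eta)/2$ and
$$g+\tfrac b2g''+J=0. \tag{4}$$
Multiply (4) by $g$ and use $gg''/2=J-g^2+g'^2/4$. This gives
$$(g+b)J=-(1-b)g^2-\tfrac b4g'^2 .$$
So $J<0$ is automatic if $g\ge0$ and $g,g'$ have no common zero.

Written out, (4) is $\frac12(g+b)g''-\frac14g'^2+g(g+1)=0$. Substituting $g=z^2-b$ turns the first two terms into $z^3z''$. With $z=\sqrt b+y$, the equation becomes
$$y''=-\omega(y)\,y,\qquad \omega(y)=\frac{(z+\sqrt b)(z^2+1-b)}{z^3}.$$
The function $\omega$ is smooth and positive for $y>-\sqrt b$, with $\omega(0)=2q$ and $\omega(\infty)=1$. In particular, it lies between two positive constants on $[0,\infty)$.

Take the even solution with $y(0)=h>0$ and $y'(0)=0$. It is concave while positive, and $y'^2=2\int_y^ht\,\omega(t)\,dt$. It therefore first vanishes, with nonzero slope, at $\pm a(h)$, where
$$a(h)=\int_0^1\Big(2\int_s^1t\,\omega(ht)\,dt\Big)^{-1/2}ds .$$
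The integrand is at most $C(1-s^2)^{-1/2}$. By dominated convergence, $a(h)$ is continuous, tends to $\pi/(2\sqrt{2q})$ as $h\to0$, and tends to $\pi/2$ as $h\to\infty$.

Since $0<\eta<\eta^*$, some $h$ gives $a(h)=(\pi-\eta)/2$. Apply Lemma 2 to $g=y(y+2\sqrt b)$, and set $u(0)=0$. ∎

## 4. Second complement: the angle is sharp

**Theorem 5.** *Let $\eta^*<\eta<2\pi$ and $x_0\in W_\eta$. There is $c>0$ such that, for every sufficiently small $\varepsilon$, player I has a strategy for which*
$$P_{x_0}(\tau>n)\ge\frac{c}{1+\varepsilon^2n}\qquad(n\ge0)$$
*against every strategy of player II. In particular, $E_{x_0}[\tau]=\infty$.*

Some restriction on $\varepsilon$ is necessary, since $\tau=1$ when $\operatorname{dist}(x_0,\partial W_\eta)\le\alpha\varepsilon$. By scaling, one may instead fix $\varepsilon$ and start far enough out along any ray in the wedge. Theorems 1 and 5 show that the critical angle is $\eta^*$, as conjectured in [DS]. We make no claim about the game at $\eta=\eta^*$.

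*Proof.* **Step 1: a strict subsolution.** Take $\lambda=\sqrt{2q}$, $g=\cos\lambda\varphi-\delta$ and $a=\lambda^{-1}\arccos\delta$. For small $\delta>0$ we have $\pi-2a<\eta$, and $J<0$ by (3) and continuity. Lemma 2 gives $u$ with
$$\Delta_pu=\delta/|J|\ge c_0>0\qquad\text{on }\Gamma=\{u>0\}.$$
Rotate $u$ so that $x_0\in\Gamma$ and $\overline\Gamma\setminus\{0\}\subset W_\eta$. Multiply it by a positive constant, adjusting $c_0$, so that $u\le|x|^2$.

Fix a slightly wider closed wedge $\Gamma'$ such that $\Gamma'\setminus\{0\}$ lies in $W_\eta$ and in the domain of $u$. There $|\nabla u|\ge|x|/C$ and $\|D^ju\|\le C|x|^{2-j}$ for $0\le j\le3$.

Rescale to step $1$, with positions $y_k=x_k/\varepsilon$. Put
$$G=\{u>L\},\qquad U_t(x)=\frac{t\,u(x)}{t+|x|^2}\quad(t>0).$$
Note that $U_t\le t$. Points $x\in G$ satisfy $|x|>\sqrt L$. So for large $L$ they satisfy $|x|\ge2\alpha$ and $\overline B(x,\alpha)\subset\Gamma'\setminus\{0\}$. In particular, a turn taken from $G$ does not end the game.

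**Step 2: one turn.** We claim that $L$ and $A$ can be chosen so that
$$U_t(x)+\mathcal DU_t(x;e,v)\ge U_{t-A}(x)\qquad(x\in G,\ t>A,\ |v|\le1), \tag{5}$$
where $e$ is the unit vector along $\nabla U_t(x)$.

Fix $x$ and $t$, and put $s=u(x)/(t+|x|^2)$. Constants below do not depend on $x,t,L,A$. Since $u\le|x|^2$,
$$U_t(x)-U_{t-A}(x)=\frac{A\,u(x)|x|^2}{(t+|x|^2)(t-A+|x|^2)}\ge As^2. \tag{6}$$
Let $V(y)=u(y)(t+|x|^2)/(t+|y|^2)$, so that $U_t$ is $V$ times a constant in $(0,1)$. By the product rule, $\|D^2V\|\le C$ and $\|D^3V\|\le C/|x|$ on $\overline B(x,\alpha)$. At the point $x$,
$$\nabla V=\nabla u-2sx,\qquad D^2V=D^2u-\frac{2(\nabla u\,x^T+x\,\nabla u^T)}{t+|x|^2}+O(s).$$
Euler's identity $x\cdot\nabla u=2u$ gives $x\cdot\nabla V=2st>0$, so $e$ is well defined. It also shows that the middle term of $D^2V$ has diagonal entries $-8s$ and $0$ in the orthonormal frame along $\nabla u,\nabla u^\perp$.

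For small $s$ we have $|\nabla V|\ge|x|/C$, and the directions of $\nabla V$ and $\nabla u$ differ by $O(s)$. Hence there is a constant $s_0>0$ such that
$$\Delta_pV(x)=\Delta_pu(x)+O(s)\ge c_0/2\qquad\text{when }s\le s_0 .$$

If $s\le s_0$, apply Lemma 3 to $-V$ with $R=|x|$. It gives $\mathcal DV(x;e,v)\ge\beta c_0/4-C/|x|$, which is nonnegative when $L$ is large. Then (5) follows from (6).

If $s>s_0$, use $\nabla U_t(x)\cdot(e+v)\ge0$ and $\|D^2U_t\|\le C$ to get $\mathcal DU_t(x;e,v)\ge-C'$. Then (5) follows from (6) with $A=C'/s_0^2$.

**Step 3: conclusion.** Let $t_k=|y_0|^2+Ak$, and let $T$ be the first $k$ with $y_k\notin G$. For $k<T$, player I chooses the unit vector along $\nabla U_{t_{k+1}}(y_k)$; afterwards he plays arbitrarily.

By (5), the process $U_{t_k}(y_k)$ stopped at $T$ is a submartingale. It starts at $u(y_0)/2$, is at most $t_k$ before time $T$, and is at most $L$ at time $T$. Therefore
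$$\tfrac12u(y_0)\le L+t_n\,P(T>n).$$
For small $\varepsilon$ we have $u(y_0)=u(x_0)/\varepsilon^2\ge4L$. Since $\tau\ge T$,
$$P_{x_0}(\tau>n)\ge\frac{u(y_0)}{4t_n}=\frac{u(x_0)}{4(|x_0|^2+A\varepsilon^2n)} .$$
The sum over $n$ diverges. ∎
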